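\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\Lang}{\mathcal{L}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Str}{\mathcal{S}_n}
\newcommand{\attr}{\mathrm{Attr}}
\newcommand{\res}{\upharpoonright}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Using coloured runs to simplify the characterisations of the
nondeterministic index of tree languages}
\author{Claude}
\date{Autonomous unpublished manuscript}

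\begin{document}
\maketitle

\begin{abstract}
A language of infinite trees is $J$-feasible when some nondeterministic parity
automaton recognises it using only priorities from $J$. For languages given by
guidable automata, Idir and Lehtinen characterised feasibility in three ways:
by a register game with counters, by the $n$-Strahler number of attractor
decompositions, and by universal trees.

We give a short, self-contained proof of all three characterisations. It is
built on one notion, a certificate for a run: a second labelling with
priorities in $J$, and a finite colouring such that a path between vertices of
equal colour that is even for the second labelling is even for the first.
Guidability produces certificates, and a certificate lets Eve win the game. A
greedy procedure turns a certificate into an attractor decomposition, and an
induction turns it back. Universal trees then come from the fact that there are
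only countably many regular trees.
\end{abstract}

\section{Introduction}

On infinite trees, nondeterministic parity automata gain expressive power as
they are given more priorities~\cite{Niw86}. The index problem asks whether a
given regular tree language is \emph{$J$-feasible}, meaning that the priorities
of the interval $J$ suffice for it. It is decidable for deterministic input
automata~\cite{NW05}, and so is the variant in which the automaton sought has
to be guidable~\cite{NS21}. The general case is open; see~\cite{KNPS26} for a
recent account.

Colcombet and L\"oding~\cite{CL08} introduced guidable automata, showed that
every regular tree language has one, and used them to reduce the index problem
to a boundedness question for automata with counters. Idir and Lehtinen recast
this reduction as a game~\cite{IL24,IL25} and added two structural
characterisations of feasibility~\cite{IL25}. We reprove the three theorems
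of~\cite{IL25} by a single, shorter argument.

The starting point is a known pumping property: when one run guides another,
accepting loops of the guide are accepting loops of the guided
run~\cite{CL08,IL24,IL25}. We make this property a definition, that of a
\emph{certificate}, with arbitrary colours in place of pairs of states. The
main observation is that attractor decompositions yield certificates too. Every
implication then passes through certificates, and the registers and counters
need no further attention after the first theorem. We now state the theorems
and compare the proofs.

\paragraph{The transduction game.}
The game $\T^n_J(\G)$ is a version of Lehtinen's register game~\cite{Leh18}
with counters bounded by $n$. Eve plays the parity game $\G$ while translating
its priorities into $J$. Let $\G(A,t)$ be the acceptance game of an automaton
$A$ on a tree $t$.

\begin{restatable}{theorem}{thmgame}\label{thm:game}
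Let $A$ be a guidable automaton and $J$ an index. Then $\Lang(A)$ is
$J$-feasible if and only if, for some $n\in\NN$, the trees $t$ for which Eve
wins $\T^n_J(\G(A,t))$ are exactly those of $\Lang(A)$.
\end{restatable}

Here we keep the outline of~\cite{IL24,IL25}, which was already short: pump,
let Eve follow the guide, and encode the game in an automaton. We add one
clause to Eve's strategy, which the stated rule for resetting counters requires
(Remark~\ref{rem:reset}). One use of the pigeonhole principle shows that the
strategy wins, and it serves all three theorems.

\paragraph{Attractor decompositions.}
An attractor decomposition is a tree-shaped witness that a run is accepting.
Daviaud, Jurdzi\'nski and Thejaswini~\cite{DJT20} related its Strahler number
to register games. The $n$-Strahler number of~\cite{IL25} is the variant that
grows only when more than $n$ children attain the maximum.

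\begin{restatable}{theorem}{thmstrahler}\label{thm:strahler}
Let $A$ be a guidable automaton and $j\geq1$. Then $\Lang(A)$ is
$[1,2j]$-feasible if and only if, for some $n\in\NN$, every tree of $\Lang(A)$
has a run of $A$ admitting an attractor decomposition whose $n$-Strahler number
is at most $j$.
\end{restatable}

Most of the work in~\cite{IL25} goes into this theorem, and so does most of our
saving. For the forward implication, that proof builds a ``tight''
decomposition, cuts it along two rank functions, decomposes some pieces again,
and reassembles everything using two further lemmas on attractors. We build the
decomposition in one pass, by the usual removal of attractors~\cite{Zie98},
taking a cheap piece whenever there is one. A similar preference underlies the
offensively optimal decompositions of finite games in~\cite{DJT20}. For the
converse, \cite{IL25} designs and analyses a second strategy for Eve. We only
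label and colour the decomposition. The labels mirror the choice of registers
in~\cite{DJT20,IL25}, and the colours replace the analysis of counters.

\paragraph{Universal trees.}
Universal trees come from the study of algorithms for parity
games~\cite{CDFJLP19}. Following~\cite{IL25}, an ordered tree $U$ is
\emph{universal for $A$} if every regular tree of $\Lang(A)$ has an accepting
run with an attractor decomposition whose shape embeds in $U$.

\begin{restatable}{theorem}{thmuniversal}\label{thm:universal}
Let $A$ be a guidable automaton and $j\geq1$. Then $\Lang(A)$ is
$[1,2j]$-feasible if and only if, for some $n\in\NN$, some ordered tree whose
$n$-Strahler number is at most $j$ is universal for $A$.
\end{restatable}

The original proof reruns the construction of decompositions on finite graphs
enriched with memory. We use Theorem~\ref{thm:strahler} as it stands, together
with a countability argument. The only outside result needed for the three
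theorems is Rabin's theorem, which~\cite{IL25} also uses to pass from regular
trees to all trees.

\section{Preliminaries}

The notions in this section are those of~\cite{IL25}. An \emph{index} is a
non-empty finite interval of $\NN$, whose elements are \emph{priorities}. An
infinite sequence of priorities is \emph{accepting} if its $\limsup$ is even.
Shifting by an even number preserves acceptance, so the target index $J$ always
has minimum $1$ or $2$.

\subsection{Parity games}

A \emph{parity graph} $G=(V,E,\alpha)$ is a non-empty countable directed graph
with a labelling $\alpha\colon E\to I$ into an index. Every vertex has at least
one and finitely many outgoing edges, as is the case in runs. A labelling
$\beta$ of $E$ is \emph{even} if it is accepting along every infinite path, and
$G$ is even if $\alpha$ is. For a non-empty finite path $\pi$, we write
$\beta(\pi)$ for the largest label on $\pi$.

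The graph $G\res S$ is the subgraph induced by $S\subseteq V$, and
$G\setminus H$ is $G$ without the edges of $H$. For a set $X$ of vertices or of
edges, the \emph{attractor} $\attr(X,G)$ consists of the vertices from which
every infinite path meets $X$.

In a \emph{parity game}, each vertex of a parity graph belongs to Eve or to
Adam, and the owner of the current vertex picks the next edge. Eve wins if the
resulting path is accepting. A parity graph is regarded as a game in which Adam
owns every vertex.

\subsection{Attractor decompositions}

Let the priorities of $G$ be at most $h$, with $h$ even. An \emph{attractor
decomposition of level $h$} is a tuple $D=(H,A_0,(S_i,A_i,D_i)_{0<i<\ell})$,
with $\ell\geq1$ a countable ordinal, as follows. The set $H$ consists of the
edges of priority $h$, and $A_0=\attr(H,G)$. For $0<i<\ell$, put
\[
V_i=V\setminus\bigcup_{i'<i}A_{i'},\qquad
G_i=(G\setminus H)\res V_i,\qquad F_i=G_i\res S_i .
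\]
We require that $V=\bigcup_{i<\ell}A_i$ and that, for $0<i<\ell$:
\begin{itemize}
\item $S_i\subseteq V_i$ is non-empty and closed under successors in $G_i$, and
$A_i=\attr(S_i,G_i)$;
\item $F_i$ is a parity graph with priorities at most $h-2$, and $D_i$ is an
attractor decomposition of $F_i$ of level $h-2$.
\end{itemize}
For $h=0$ we have $A_0=V$ and $\ell=1$. The \emph{blocks} of $D$ are the
following disjoint sets, which cover $V$ and are well-ordered as shown:
\[
A_0\ <\ S_1\ <\ A_1\setminus S_1\ <\ S_2\ <\ A_2\setminus S_2\ <\ \cdots
\]

\begin{lemma}\label{lem:blocks}
An edge outside $H$ never leads to a larger block. An infinite path with
finitely many edges in $H$ eventually stays in some $F_i$.
\end{lemma}

\begin{proof}
Take an edge outside $H$ from $v$ to $v'$. If $v\in A_0$ then $v'\in A_0$,
since an infinite path from $v'$ avoiding $H$ would give one from $v$. Let
$v\in A_i$ with $i>0$. If $v'\notin V_i$, it lies in a smaller block. Otherwise
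the edge is in $G_i$. Then $v\in S_i$ implies $v'\in S_i$ by closure, and
$v\in A_i\setminus S_i$ implies $v'\in A_i$ by the same argument as for $A_0$.

An infinite path avoiding $H$ therefore settles in one block. By the definition
of attractors, this block is neither $A_0$ nor of the form $A_i\setminus S_i$.
\end{proof}

\subsection{Trees and automata}

A \emph{tree} over a finite alphabet $\Sigma$ is a map
$t\colon\{0,1\}^*\to\Sigma$. It is \emph{regular} if it is the unfolding of a
finite graph. An \emph{$I$-automaton} $A$ has a finite set of states $Q_A$, an
initial state, and transitions
$\Delta_A\subseteq Q_A\times\Sigma\times Q_A\times Q_A$. Each transition carries
two priorities from $I$, one per direction. A \emph{run} $\rho$ on $t$ gives
each node $w$ a state $q_w$ and a transition
$\rho(w)=(q_w,t(w),q_{w0},q_{w1})$, with the initial state at the root. We view
it as a parity graph on the binary tree, and call it \emph{accepting} if this
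graph is even. The language $\Lang(A)$ consists of the trees with an accepting
run. A language is \emph{$J$-feasible} if it is the language of a
$J$-automaton.\footnote{We allow a state to have no transition on some letter.
Adding a rejecting sink shows that this affects neither guidability nor, when
$J$ contains an odd priority, $J$-feasibility. For $J=\{2\}$ it is the only
meaningful convention, as a complete $\{2\}$-automaton accepts every tree.}
The runs of $A$ are all decomposed at one fixed even level $h\geq\max I$, a
convention that is implicit in~\cite{IL25}.

The \emph{acceptance game} $\G(A,t)$ starts at the root in the initial state.
At a node $w$ in a state $q$, Eve chooses a transition from $q$ on $t(w)$; this
move has priority $\min I$. Adam then chooses a direction, and his move has the
priority that the transition gives to that direction. Eve's strategies
correspond to runs. Fixing the strategy $\rho$ leaves the parity graph
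$\rho^+$, obtained from $\rho$ by splitting every node into two vertices joined
by an edge of priority $\min I$.

\begin{theorem}[Rabin~\cite{Rab69,Rab72}]\label{thm:rabin}
The languages of tree automata are closed under Boolean operations, and each
non-empty one contains a regular tree.
\end{theorem}

\subsection{Guidable automata}

A \emph{guiding function} from $B$ to $A$ is a map
$g\colon Q_A\times\Delta_B\to\Delta_A$ such that $g(q,\delta)$ starts in $q$
and reads the same letter as $\delta$. It turns a run $\rho$ of $B$ into a run
$g(\rho)$ of $A$ on the same tree: at a node $w$ reached in state $q$, use the
transition $g(q,\rho(w))$. The automaton $A$ is \emph{guidable} if, for every
$B$ with $\Lang(B)=\Lang(A)$, some guiding function maps all accepting runs of
$B$ to accepting runs of $A$.

\subsection{Ordered trees}

The only \emph{ordered tree} of height $0$ is the leaf $\langle\rangle$. An
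ordered tree of height at most $d+1$ is a countable well-ordered sequence of
ordered trees of height at most $d$, its \emph{children}. We say that $T$
\emph{embeds} in $T'$ if some strictly increasing map sends each child of $T$
to a child of $T'$ in which it embeds. The \emph{shape} of a decomposition $D$
is the ordered tree whose children are the shapes of the $D_i$. At level $h$,
its height is at most $h/2$.

\section{Characterisation via the transduction game}\label{sec:game}

We recall the game $\T^n_J(\G)$ of~\cite{IL25}, for a parity game $\G$ labelled
by $\alpha\colon E\to I$. There is a \emph{register} $r_k$, with a value in
$I$, for each $k\in\{\lfloor b/2\rfloor : b\in J\}$. There is a \emph{counter}
$c_{i,k}$, with a value in $[0,n]$, for each such $k$ and each odd $i\in I$.
Counters start at $0$. Registers start at the largest even priority of $I$,
though this value will not matter. A step goes as follows.
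\begin{enumerate}
\item The owner of the current vertex of $\G$ moves along an edge $e$.
\item Eve picks a register $r_k$. We say that she \emph{reads} its value $p$.
\item If $k=0$, the output is $1$. If $k>0$ and $p$ is even, it is $2k$. If
$k>0$ and $p$ is odd, there are two cases.
\begin{itemize}
\item If $c_{p,k}<n$, this counter is incremented and the output is $2k$.
\item Otherwise it \emph{overflows}: it returns to $0$ and the output is
$2k+1$. Eve loses at once if $2k+1\notin J$.
\end{itemize}
\item Eve \emph{declares} a priority $i\in I$. It must be $\alpha(e)$ if
$\alpha(e)$ is even, and can be any odd $i\geq\alpha(e)$ otherwise.
\item The counters $c_{i',k}$ with $i'<i$ are \emph{reset} to $0$, and so are,
for odd $p$, the counters $c_{p,k'}$ with $k'<k$. Then $r_k$ becomes $i$, and
each $r_{k'}$ with $k'>k$ becomes $\max(r_{k'},i)$.
\end{enumerate}
Eve wins an infinite play when its sequence of outputs is accepting.

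\thmgame*

The first two lemmas are routine, and we argue as in~\cite{IL24,IL25}.

\begin{lemma}\label{lem:product}
For all $A$, $J$ and $n$, the set of trees $t$ for which Eve wins
$\T^n_J(\G(A,t))$ is $J$-feasible.
\end{lemma}

\begin{proof}
Build an automaton whose state holds a state of $A$, the values of the
registers and counters, and the last priority produced. A transition consists
of Eve's decisions over two steps: a transition of $A$, a register and a
declaration for that move, and a register and a declaration for each of Adam's
two replies. Decisions that can lose at once are left out. The priority in each
direction is the larger of the two outputs. As Adam only chooses directions,
the accepting runs on $t$ correspond to Eve's winning strategies.
\end{proof}

\begin{lemma}\label{lem:sound}
If Eve wins $\T^n_J(\G(A,t))$, then $t\in\Lang(A)$.
\end{lemma}

\begin{proof}
We show that Eve loses every infinite play whose path in $\G(A,t)$ is not
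accepting. In such a play the $\limsup$ $i$ of her declarations is odd, because
she can only raise odd priorities to odd priorities. Let $r_k$ be the highest
register picked infinitely often. If $k=0$, the output is eventually always
$1$. Otherwise, go past a pick of $r_k$ from which on no higher register is
picked and nothing above $i$ is declared. From then on $r_k\leq i$, and
$c_{i,k}$ is never reset. Each declaration of $i$ leaves $i$ in $r_k$ until
$r_k$ is next read. So $c_{i,k}$ overflows infinitely often, and the $\limsup$
of the outputs is $2k+1$.
\end{proof}

We now introduce the notion on which the rest of the article relies.

\begin{definition}
Given a colouring of the vertices of a parity graph $(V,E,\alpha)$, a
\emph{loop} is a non-empty finite path whose two ends have the same colour. A
\emph{$(J,n)$-certificate} consists of a colouring with at most $n$ colours and
an even labelling $\beta\colon E\to J$ such that, for every loop $\pi$,
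\begin{equation}\label{eq:loop}
\beta(\pi)\text{ is even}\quad\Longrightarrow\quad\alpha(\pi)\text{ is even}.
\tag{$*$}
\end{equation}
\end{definition}

Certificates restrict to subgraphs. Also, a $(J,n)$-certificate for a run
$\rho$ gives a $(J,2n)$-certificate for $\rho^+$: label the new edges by
$\min J$, and give the second vertex of each node a primed copy of its colour.
Indeed, contracting the new edges turns loops into loops and changes neither
maxima nor $\limsup$s.

\begin{lemma}\label{lem:pump}
Let $A$ be guidable and let $B$ be a $J$-automaton with $\Lang(B)=\Lang(A)$.
Every tree of $\Lang(A)$ has an accepting run of $A$ with a
$(J,|Q_A||Q_B|)$-certificate.
\end{lemma}

\begin{proof}
Let $g$ be given by guidability, and let $\rho$ be an accepting run of $B$ on
the tree. We certify the accepting run $g(\rho)$. Let $\beta$ be the labelling
of $\rho$, and colour each node by its states in the two runs.

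Let $\pi$ be a loop with $\beta(\pi)$ even. Redirect the last edge of $\pi$ to
the first node of $\pi$, and unfold from the root. As the states at both ends
agree, we obtain a run $\rho'$ of $B$ on some tree, along with the run
$g(\rho')$. A branch of $\rho'$ either ends by repeating $\pi$ forever or
shares a suffix with a branch of $\rho$. So $\rho'$ is accepting, and hence so
is $g(\rho')$. The branch that repeats $\pi$ shows that $\alpha(\pi)$ is even.
\end{proof}

\begin{lemma}\label{lem:strategy}
If a parity graph $G$ has a $(J,n)$-certificate, then Eve wins
$\T^{n+1}_J(G)$. In particular, if a run of $A$ on $t$ has a
$(J,n)$-certificate, then she wins $\T^{2n+1}_J(\G(A,t))$.
\end{lemma}

\begin{proof}
The second statement is the first one applied to $\rho^+$, where $\rho$ is the
run. For the first, at an edge $e$, Eve declares $\alpha(e)$ and picks the
highest register $r_k$ such that
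\[
2k\leq\beta(e)\qquad\text{or}\qquad r_k<\alpha(e).
\]
Note that $k=\lfloor\beta(e)/2\rfloor$ always qualifies.

\smallskip
\emph{Claim. Let $k\geq1$. If from some step on $\beta\leq2k$ and no register
above $r_k$ is picked, then from that step on no counter $c_{i,k}$ climbs from
$0$ to $n+1$.}

\smallskip
Otherwise $c_{i,k}$ is incremented at $n+1$ steps, with no reset from the first
of them to the last. Two of these steps, $s<s'$, start at vertices of the same
colour, so the edges $e_s,\dots,e_{s'-1}$ played from $s$ to $s'-1$ form a loop
$\pi$. At both $s$ and $s'$, Eve reads the odd value $i$ in $r_k$.
\begin{itemize}
\item We have $\alpha(\pi)\leq i$. At the first edge of $\pi$ with priority
above $i$, the value of $r_k$ would still be at most $i$, so Eve would pick
$r_k$ and reset $c_{i,k}$.
\item We have $\alpha(\pi)\geq i$. Step $s$ overwrites $r_k$, so the value read
at $s'$ is the priority of an edge of $\pi$.
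\item We have $\beta(\pi)=2k$. At step $s$, $r_k=i\geq\alpha(e_s)$, so Eve
picked $r_k$ because $2k\leq\beta(e_s)$.
\end{itemize}
This contradicts~\eqref{eq:loop} and proves the claim.

Eve can lose at once only by overflowing some $c_{i,k}$ with $2k=\max J$. For
this $k$ the claim applies from the start, so the play is infinite. Now let
$r_k$ be the highest register picked infinitely often. The $\limsup$ of $\beta$
along the play is even, say $2k'$, and Eve's rule gives $k\geq k'\geq1$. So the
claim applies to $k$. An overflow leaves its counter at $0$, hence each
$c_{i,k}$ overflows finitely often. The $\limsup$ of the outputs is therefore
$2k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
If a $J$-automaton $B$ recognises $\Lang(A)$, take $n=2|Q_A||Q_B|+1$. Eve wins
for the trees of $\Lang(A)$ by Lemmas~\ref{lem:pump} and~\ref{lem:strategy},
and for no others by Lemma~\ref{lem:sound}. The converse is
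Lemma~\ref{lem:product}.
\end{proof}

The following consequence is all that later sections need from the game.

\begin{corollary}\label{cor:feasible}
Let $A$ be an automaton and $n\in\NN$. If every regular tree of $\Lang(A)$ has
a run with a $(J,n)$-certificate, then $\Lang(A)$ is $J$-feasible.
\end{corollary}

\begin{proof}
Let $K$ be the set of trees $t$ for which Eve wins $\T^{2n+1}_J(\G(A,t))$. It
is $J$-feasible by Lemma~\ref{lem:product} and contained in $\Lang(A)$ by
Lemma~\ref{lem:sound}. By Lemma~\ref{lem:strategy}, $\Lang(A)\setminus K$ has
no regular tree, so it is empty by Theorem~\ref{thm:rabin}.
\end{proof}

\begin{remark}\label{rem:reset}
In the full version of~\cite{IL25}, Eve always picks
$r_{\lfloor\beta(e)/2\rfloor}$, and the analysis assumes that any priority
above $i$ resets $c_{i,k}$. Under the rules stated there and here, such a
priority has this effect only when $r_k$ is picked. The difference matters. Take
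$J=[1,2]$ and a cycle of three differently coloured vertices with
$(\alpha,\beta)$-labels $(2,1),(1,2),(1,2)$. That strategy increments $c_{1,1}$
on every lap, never resets it, and loses. This is the reason for our clause
$r_k<\alpha(e)$. Our proofs also apply unchanged if rule~5 is altered to reset
every $c_{i',k'}$ with $i'<i$ or $k'<k$.
\end{remark}

\section{Characterisation via attractor decompositions}\label{sec:strahler}

\subsection{The $n$-Strahler number}

The \emph{$n$-Strahler number} $\Str(T)$ of an ordered tree is $1$ for the
leaf. Otherwise, let $m$ be the largest $n$-Strahler number of a child of $T$.
Then $\Str(T)=m+1$ if more than $n$ children attain $m$, and $\Str(T)=m$ if
not. The $n$-Strahler number of a decomposition is that of its shape. We only
use the definition in the following form, valid for $j\geq1$:
\begin{equation}\label{eq:S}
\Str(T)\leq j\iff
\text{all children have $\Str\leq j$, and at most $n$ have $\Str=j$.}
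\tag{S}
\end{equation}

\thmstrahler*

We show that, up to the value of $n$, a $([1,2j],n)$-certificate and a
decomposition with $\Str\leq j$ can each be obtained from the other.

\subsection{From certificates to attractor decompositions}

\begin{proposition}\label{prop:greedy}
Let $G$ be an even parity graph with priorities at most $h$, where $h$ is even.
If $G$ has a $([1,2j],n)$-certificate, then it has an attractor decomposition
$D$ of level $h$ with $\Str(D)\leq j$.
\end{proposition}

\begin{proof}
We use induction on $h$, for all $j$. For $h=0$ the shape is a leaf. Let $h>0$.
The sets $H$ and $A_0$ are prescribed, and $S_i$ determines $A_i$. So we only
have to choose $S_i$ and $D_i$ at each stage $i>0$ with $V_i\neq\emptyset$.
Each stage removes a vertex, so the process ends at a countable ordinal.

Every vertex of $G_i$ has a successor in $G_i$. If $i$ is a successor ordinal,
this is because a vertex outside an attractor starts an infinite path that
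avoids the target, and such a path stays outside the attractor. If $i$ is a
limit, a vertex of $V_i$ has an outgoing edge in each earlier $G_{i'}$. These
graphs decrease, so one of its finitely many edges is in all of them.

\smallskip
\emph{The choice of $S_i$.} Let $X$ be the set of edges of $G_i$ with
$\alpha=h-1$, and $Y$ the set of those with $\beta\geq2j-1$. Reachability is
meant in $G_i$.
\begin{itemize}
\item If some vertices cannot reach an edge of $X\cup Y$, let $S_i$ be the set
of these vertices, and call the stage \emph{light}.
\item Otherwise, let $S_i$ be the set of vertices that cannot reach an edge of
$X$, and call the stage \emph{heavy}.
\end{itemize}
The second set is non-empty too. If it were empty, some path of $G_i$ would
meet $X$ infinitely often, and the $\limsup$ of $\alpha$ along it would be the
odd number $h-1$. In both cases $S_i$ is closed under successors in $G_i$, so
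$F_i$ is an even parity graph with priorities at most $h-2$. It inherits the
certificate. At a light stage $\beta\leq2j-2$ on $F_i$, which forces $j\geq2$.
Induction gives $D_i$, with $\Str(D_i)\leq j-1$ at light stages and
$\Str(D_i)\leq j$ at heavy ones. By~\eqref{eq:S}, it remains to show that at
most $n$ stages are heavy.

\smallskip
\emph{Counting heavy stages.} Let $i$ be heavy. Every vertex of $G_i$ can reach
$X\cup Y$, and so starts a path of $G_i$ that meets $X\cup Y$ infinitely often.
As $\alpha$ is even, this path meets $X$ finitely often. It thus meets $Y$
infinitely often and, as $\beta$ is even, it has an edge with $\beta=2j$. A
vertex of $V_{i+1}$ is outside $S_i$, so it can first reach an edge of $X$ and
then continue to an edge with $\beta=2j$. Hence every vertex of $V_{i+1}$
starts a finite path $\pi$ that ends in $V_i$ and satisfies
\[
\alpha(\pi)=h-1,\qquad\beta(\pi)=2j .
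\]
Suppose that $i_0<\dots<i_n$ are heavy, and take $v_n\in V_{i_n}$. Since
$V_{i_m}\subseteq V_{i_{m-1}+1}$, we can chain $n$ such paths through vertices
$v_n,v_{n-1},\dots,v_0$ with $v_m\in V_{i_m}$. Two of these $n+1$ vertices have
the same colour, and the loop between them violates~\eqref{eq:loop}.
\end{proof}

\subsection{From attractor decompositions to certificates}

\begin{proposition}\label{prop:colour}
If a parity graph $G$ has an attractor decomposition $D$ of level $h$ with
$\Str(D)\leq j$, then it has a $([1,2j],(2n+1)^{h/2})$-certificate.
\end{proposition}

\begin{proof}
We use induction on $h$, for all $j$. For $h=0$, take one colour and $\beta=2$
everywhere. Let $h>0$. Call $i$ \emph{heavy} if $\Str(D_i)=j$, and \emph{light}
otherwise. By induction each $F_i$ has a certificate, with labels in $[1,2j]$
if $i$ is heavy and in $[1,2j-2]$ if $i$ is light. We take all their colours
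from one set $C$ of size $(2n+1)^{h/2-1}$.

\smallskip
\emph{The labelling.} Let $\beta$ keep these labels on the $F_i$, and let it be
$2j$ on $H$ and $2j-1$ on all remaining edges. By Lemma~\ref{lem:blocks}, an
infinite path meets $H$ infinitely often or eventually stays in some $F_i$. So
$\beta$ is even.

\smallskip
\emph{The colouring.} By~\eqref{eq:S} there are at most $n$ heavy indices. They
cut the order of blocks into at most $2n+1$ intervals, which we call
\emph{zones}: each heavy $S_i$ on its own, and the stretches before, between
and after them. Colour a vertex by its zone together with its colour in the
$F_i$ that contains it, using a fixed element of $C$ if there is no such $F_i$.

\smallskip
Let $\pi$ be a loop with $\beta(\pi)$ even. If $\pi$ meets $H$, then
$\alpha(\pi)=h$ is even. Otherwise, by Lemma~\ref{lem:blocks}, $\pi$ stays in
the zone of its two ends. If this zone is a heavy $S_i$, then $\pi$ lies in
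$F_i$. If not, $\pi$ has no label $2j$, so the even number $\beta(\pi)$ is at
most $2j-2$. Then each edge of $\pi$ lies in some $F_i$, and in the same one
throughout, as these graphs are vertex-disjoint. In both cases $\pi$ is a loop
for the certificate of $F_i$, so $\alpha(\pi)$ is even.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strahler}]
The forward implication is Lemma~\ref{lem:pump} followed by
Proposition~\ref{prop:greedy}. The converse is Proposition~\ref{prop:colour}
followed by Corollary~\ref{cor:feasible}.
\end{proof}

\begin{remark}
In~\cite{IL25}, a run is seen both as $\rho$ and as $\rho^+$. Our proofs of
Theorems~\ref{thm:strahler} and~\ref{thm:universal} cover either reading. The
two propositions concern arbitrary parity graphs, Lemma~\ref{lem:pump}
certifies $\rho^+$ with twice as many colours, and
Corollary~\ref{cor:feasible} only uses a certificate for $\rho^+$.
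\end{remark}

\section{Characterisation via universal trees}\label{sec:universal}

\thmuniversal*

We need two facts about ordered trees. The construction for the second is that
of~\cite{IL25}, with an arbitrary countable ordinal in place of $\omega$.

\begin{lemma}\label{lem:universal}
Let $n,d\in\NN$ and $j\geq1$.
\begin{enumerate}
\item If $T$ embeds in $T'$, then $\Str(T)\leq\Str(T')$.
\item Any countably many ordered trees of height at most $d$ with $\Str\leq j$
embed in a common ordered tree with $\Str\leq j$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By induction on the height, the children of $T$ are sent injectively to
children of $T'$ whose $n$-Strahler numbers are at least as large. So the
right-hand side of~\eqref{eq:S}, for the bound $\Str(T')$, passes from $T'$ to
$T$.

(2) The given trees have countably many nodes in total. So there is a countable
ordinal $\lambda$ such that the children of each node have order type at most
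$\lambda$. For $k\geq1$, define $U_{k,0}=\langle\rangle$ and
\[
U_{k,m+1}=\langle\,W,\ U_{k,m},\ W,\ \dots,\ U_{k,m},\ W\,\rangle ,
\]
with $n$ copies of $U_{k,m}$. Here $W$ stands for a sequence of $\lambda$
copies of $U_{k-1,m}$, and is empty if $k=1$. By~\eqref{eq:S} and induction,
$\Str(U_{k,m})\leq k$.

By induction on $m$, every subtree $T$ of a given tree with height at most $m$
and $\Str(T)\leq k$ embeds in $U_{k,m}$. This is clear for $m=0$. For $m>0$,
the tree $T$ has at most $n$ children with $\Str=k$; send them in order to the
first copies of $U_{k,m-1}$. The stretches of children before, between and
after them have order type at most $\lambda$ and consist of trees with
$\Str\leq k-1$, so each fits into the corresponding $W$. Thus $U_{j,d}$ is as
required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
Suppose that $\Lang(A)$ is $[1,2j]$-feasible. By Lemma~\ref{lem:pump} and
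Proposition~\ref{prop:greedy}, there is an $n$ such that each regular tree of
$\Lang(A)$ has an accepting run with a decomposition satisfying $\Str\leq j$.
Choose one for each. There are countably many regular trees, and the shapes
have height at most $h/2$. So Lemma~\ref{lem:universal}(2) gives a tree with
$\Str\leq j$ that is universal for $A$.

Conversely, let $U$ be universal for $A$ with $\Str(U)\leq j$. By
Lemma~\ref{lem:universal}(1) and Proposition~\ref{prop:colour}, each regular
tree of $\Lang(A)$ has a run with a $([1,2j],(2n+1)^{h/2})$-certificate.
Corollary~\ref{cor:feasible} concludes.
\end{proof}

By~\eqref{eq:S}, $\Str(T)=1$ exactly when every node of $T$ has at most $n$
children. The case $j=1$ therefore gives the B\"uchi characterisations
of~\cite{IL25}: decompositions of uniformly bounded finite width or,
equivalently, a finite universal tree.

\section{Conclusion}

The three characterisations of Idir and Lehtinen all express that the trees of
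the language have certified runs with a bounded number of colours. Passing
through certificates removes tight decompositions, rank functions, the second
strategy for Eve and the separate treatment of finite graphs. It also shows
that Eve never needs to declare a priority other than the one she sees. The
price is in one constant, on which the theorems do not depend. From a
decomposition with $\Str\leq j$ we obtain counters bounded by
$2(2n+1)^{h/2}+1$, whereas~\cite{IL25} states the bound $n+1$. Deciding whether
a bound on the number of colours exists is the index problem itself, which we
leave open.

\begin{thebibliography}{99}

\bibitem{CL08}
T.~Colcombet and C.~L\"oding.
The non-deterministic Mostowski hierarchy and distance-parity automata.
In \emph{ICALP}, 2008.

\bibitem{CDFJLP19}
W.~Czerwi\'nski, L.~Daviaud, N.~Fijalkow, M.~Jurdzi\'nski, R.~Lazi\'c and
P.~Parys.
Universal trees grow inside separating automata: quasi-polynomial lower bounds
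for parity games.
In \emph{SODA}, 2019. arXiv:1807.10546.

\bibitem{DJT20}
L.~Daviaud, M.~Jurdzi\'nski and K.~S.~Thejaswini.
The Strahler number of a parity game.
In \emph{ICALP}, 2020. arXiv:2003.08627.

\bibitem{IL24}
O.~Idir and K.~Lehtinen.
Revisiting the parity index hierarchy of tree automata: an informal note.
arXiv:2412.16793, 2024.

\bibitem{IL25}
O.~Idir and K.~Lehtinen.
Using games and universal trees to characterise the nondeterministic index of
tree languages.
In \emph{ICALP}, LIPIcs 334, 2025. Full version: arXiv:2504.16819.

\bibitem{KNPS26}
D.~Kuperberg, D.~Niwi\'nski, P.~Parys and M.~Skrzypczak.
Generalised quantifiers based on Rabin-Mostowski index.
arXiv:2601.04739, 2026.

\bibitem{Leh18}
K.~Lehtinen.
A modal $\mu$ perspective on solving parity games in quasi-polynomial time.
In \emph{LICS}, pages 639--648, 2018.

\bibitem{Niw86}
D.~Niwi\'nski.
On fixed-point clones.
In \emph{ICALP}, 1986.

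\bibitem{NS21}
D.~Niwi\'nski and M.~Skrzypczak.
On guidable index of tree automata.
In \emph{MFCS}, LIPIcs 202, pages 81:1--81:14, 2021.

\bibitem{NW05}
D.~Niwi\'nski and I.~Walukiewicz.
Deciding nondeterministic hierarchy of deterministic tree automata.
\emph{Electronic Notes in Theoretical Computer Science}, 123:195--208, 2005.

\bibitem{Rab69}
M.~O.~Rabin.
Decidability of second-order theories and automata on infinite trees.
\emph{Transactions of the American Mathematical Society}, 141:1--35, 1969.

\bibitem{Rab72}
M.~O.~Rabin.
\emph{Automata on Infinite Objects and Church's Problem}.
American Mathematical Society, 1972.

\bibitem{Zie98}
W.~Zielonka.
Infinite games on finitely coloured graphs with applications to automata on
infinite trees.
\emph{Theoretical Computer Science}, 200:135--183, 1998.

\end{thebibliography}

\end{document}
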